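\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\IP}{{\bf P}}
\newcommand{\IC}{{\bf C}}
\newcommand{\IR}{{\bf R}}
\newcommand{\IQ}{{\bf Q}}
\newcommand{\IQbar}{\overline{\bf Q}}
\newcommand{\IZ}{{\bf Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title[Torsion Points on Vector Extensions]{Torsion Points on Vector Extensions and Abel's Problem in Several Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an algebraic family of differentials of the third kind whose residue divisor generates a group of dimension $g$ in the Jacobian. By the relative Manin--Mumford theorem, the members with an elementary integral are not Zariski dense if there are fewer than $g$ parameters. The expected threshold is $2g$. We prove non-density below this threshold, in every genus, for a general choice of the differential and for each family whose divisor of poles is sufficiently positive. This confirms cases of a relative Manin--Mumford Conjecture for universal vector extensions over bases of arbitrary dimension.
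\end{abstract}
\maketitle

\section{Main Result}
\label{sec:main}

Masser and Zannier \cite{MZ1} began the study of torsion values of a section of an abelian scheme over a curve. Habegger \cite{H} obtained the first result over a surface, and Corvaja, Tsimerman, and Zannier \cite{CTZ} treated further surfaces. Gao and Habegger \cite{GH} then proved the relative Manin--Mumford Conjecture: if a section generates an abelian scheme of relative dimension $g$ and has a Zariski dense set of torsion values, then the base has dimension at least $g$.

One source of these questions is Abel's problem of deciding when the integral of an algebraic differential is a logarithm. Here the abelian scheme sees only half of the conditions. The group that governs the problem is its universal vector extension, which has relative dimension $2g$. Schmidt \cite{S} proved relative Manin--Mumford for curves in additive extensions of elliptic schemes. Masser and Zannier \cite{MZ3} analyzed integration in elementary terms for all families with one parameter. We are concerned with families having $n$ parameters in the range $g\le n<2g$. In this range the conditions coming from the abelian scheme are typically satisfied on a dense set.

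Let $S$ be a smooth, irreducible, quasi-projective variety of dimension $n$. Let $\cC\to S$ be a smooth projective family of connected curves of genus $\gamma\ge1$ with disjoint sections $x_1,\dots,x_m$. We fix integers $r_1,\dots,r_m$ with sum zero that are not all zero. Let $\eta$ be a relative differential, defined above a dense open subset of $S$, which has at most a simple pole of residue $r_i$ at $x_i$ and is regular elsewhere. Unless stated otherwise, varieties and morphisms are defined over $\IQbar\subset\IC$.

We call $s\in S(\IC)$ \emph{logarithmic} if $\eta_s$ is defined and
\begin{equation}
\label{eq:log}
N\eta_s=df/f
\end{equation}
for an integer $N\ge1$ and a rational function $f$ on $\cC_s$. The least such $N$ is denoted by $N(s)$. By Liouville's Theorem, $s$ is logarithmic precisely when $\int\eta_s$ is elementary.

The divisor $\sum r_ix_i$ defines a section $Q$ of the Jacobian. Let $g$ be the dimension of the smallest algebraic subgroup of the generic fiber that contains $Q$. The \emph{Betti rank} of $Q$ on an irreducible subvariety of $S$ is the generic rank, on this subvariety, of the real coordinates of a logarithm of $Q$ with respect to a basis of periods. It is at most $2g$.

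After a generically finite base change, the pointed curve extends to a stable pointed curve $\pi:\overline\cC\to\Sb$ over a smooth projective variety. Let
\[
\cW\subset\pi_*\omega_{\overline\cC/\Sb}(x_1+\dots+x_m)
\]
be the bundle of differentials whose residues are proportional to $(r_1,\dots,r_m)$. It has rank $\gamma+1$, and the factor of proportionality is a map $\res:\cW\to\cO_{\Sb}$. After blowing up $\Sb$, the line spanned by $\eta$ extends to a subbundle of $\cW$. We then call $\Sb$ a \emph{good model}. The restriction of $\res$ to this subbundle vanishes on an effective divisor $\Pi$, the \emph{divisor of poles} of $\eta$. The subbundle is thus $\cO(-\Pi)$. The formation of $\Pi$ commutes with pull-back between good models.

\begin{theorem}
\label{thm:main}
Suppose $n<2g$. The logarithmic points are not Zariski dense in $S$ if one of the following conditions holds.
\begin{enumerate}
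\item[(i)] The divisor of poles $\Pi$ is big.
\item[(ii)] We have $n=g+1$, and $\eta$ has a pole along a prime divisor of $S$ on which $Q$ has Betti rank $2g$.
\item[(iii)] The image of $S$ in the moduli space of $m$-pointed curves has dimension at most $g$.
\end{enumerate}
\end{theorem}

Our second result places no condition on the pointed curves. It states that non-density holds for a Zariski open set of differentials in each large degree.

\begin{theorem}
\label{thm:general}
Let $\Sb$ be smooth, irreducible, and projective of dimension $n$. Suppose it carries a stable pointed curve with smooth generic fiber, let $r_i,g,\cW$ be as above, and assume $n<2g$. Let $H$ be a very ample divisor such that $\cW(H)$ and $\cW^\vee(H)$ are globally generated. For each sufficiently large $k$ there is a dense open subset of $H^0(\Sb,\cW(kH))$ with the following property. If $w$ is an algebraic point of this subset, then the logarithmic points of $\eta=w/\res(w)$ are not Zariski dense.
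\end{theorem}

The number $2g$ is the natural limit. Indeed, the differentials on a fixed curve of genus $g$ contain a family with $2g$ parameters that dominates the universal vector extension of the Jacobian. Its logarithmic points are Zariski dense.

Here is an explicit instance of Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:example}
There is a non-zero polynomial in $a,b,c$ that vanishes at all complex triples with $a\ne0$ for which $x^6+ax^3+bx^2+cx+1$ is squarefree and
\[
\int\frac{(ax^2+1)\,dx}{\sqrt{x^6+ax^3+bx^2+cx+1}}
\]
is elementary.
\end{theorem}

In this example the difference of the two points at infinity is torsion for a Zariski dense set of triples. So the statement cannot be read off from the Jacobian. Proofs of the Zilber--Pink Conjecture for mixed Shimura varieties have recently been announced, see \cite{O} and the introduction of \cite{DO}. The universal vector extension is not a mixed Shimura variety, so our results are not instances of that conjecture.

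We expect the inequality $n<2g$ alone to imply non-density. We fall short of this, as our height bound needs positivity of $\Pi$. Proposition \ref{prop:height} states the amount of positivity that we use.

The proof has two halves. The first one, in Section \ref{sec:torsion}, applies to the universal vector extension of any abelian scheme. We show that the threshold $2g$ is valid as soon as torsion values of order $N$ have height $O(\log N)$. We use the strategy of Pila and Zannier \cite{PZ}. Jones and Schmidt \cite{JS} have studied the related intersections with the maximal compact subgroup of a fixed vector extension. As in \cite{GH}, point counting and an Ax--Schanuel theorem lead to an abelian subscheme $B$. A height bound need not descend to the quotient by $B$. So we pass instead to a subvariety on which the $B$-component of the section is torsion.

The second half, in Section \ref{sec:poles}, supplies the height bound. The inequality of Dimitrov, Gao, and Habegger \cite{DGH} does not apply when $n>g$, because $Q$ is then degenerate. We add a second source of positivity by showing that the height attached to $\Pi$ is at most $\log N+O(1)$ at a logarithmic point. It is essential that the error term does not involve the height of the curve. On a fixed commutative group, logarithmic bounds for torsion points go back to Cohen \cite{Cohen}. Our hypothesis on $\Pi$ plays the role that asymmetry plays in the work of Habegger and Pila \cite{HP}.

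In Section \ref{sec:proof} we verify the positivity using Siu's criterion.

\section{Torsion Values of Logarithmic Height}
\label{sec:torsion}

Let $A\to S$ be any abelian scheme and $\cE(A)\to S$ its universal vector extension. Let $P$ be a section of $\cE(A)$ and $Q$ its image in $A$. As before, $g$ is the dimension of the smallest algebraic subgroup of the generic fiber of $A$ containing $Q$. We say that $Q$ \emph{generates} $A$ if this subgroup is the whole fiber.

A \emph{torsion value} is a point $s\in S(\IC)$ such that $P(s)$ has finite order $N(s)$. Then $Q(s)$ also has order $N(s)$. The locus $NP=0$ is defined over $\IQbar$ for each $N$. So the algebraic torsion values are Zariski dense in the set of all torsion values.

Let $h$ be the absolute logarithmic Weil height attached to an immersion of $S$ into projective space. We consider the condition that there are $c>0$ and a dense open subset of $S$ whose algebraic torsion values all satisfy
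\begin{equation}
\label{eq:H}
h(s)\le c\log(2N(s)).
\end{equation}
It does not depend on the immersion, and it persists under generically finite base change.

\begin{proposition}
\label{prop:torsion}
If the torsion values of $P$ are Zariski dense in $S$ and if condition \eqref{eq:H} holds, then $\dim S\ge2g$.
\end{proposition}

\subsection{Logarithms}
\label{sec:logs}

Let $\cH_\IZ$ be the local system of first homology groups of the fibers of $A$. Let $\cH$ be the associated algebraic vector bundle, with its Gauss--Manin connection and Hodge subbundle $F$. Fiberwise we have
\[
\cE(A)(\IC)=\cH_\IC/\cH_\IZ\quad\text{and}\quad A(\IC)=\cH_\IC/(F+\cH_\IZ).
\]
The vector subgroup $F$ meets the maximal compact subgroup $\cH_\IR/\cH_\IZ$ only in $0$.

Locally on $S(\IC)$ we lift $P$ to $\cH_\IC$ and write $\zeta$ for its coordinates in a basis of $\cH_\IZ$. This is a holomorphic map. The torsion values are the points where $\zeta$ is rational, and $N(s)$ is the denominator of $\zeta(s)$.

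The $1$-motive $[\IZ\to A]$ defined by $Q$ yields an admissible variation of mixed Hodge structures $V$, an extension of $\IZ$ by $\cH_\IZ$, see \cite[Section 10]{D2}. A logarithm of $Q$ is a flat section $e$ of $V$ above $1$. The lift $P$ corresponds to the algebraic section $e-\zeta$ of $F^0V$. Hence the periods of $V$ are given by $\zeta$ and by the period matrix $\Omega$ of $\cH$. Applying the connection to $e-\zeta$ shows that $d\zeta:T_S\to\cH$ is an algebraic map of vector bundles, defined over $\IQbar$.

We will prove the following more precise claim by induction on $\dim S$.
\begin{equation}
\label{eq:claim}
\text{Under the hypotheses of Proposition \ref{prop:torsion}, $d\zeta$ has generic rank at least $2g$.}
\end{equation}
We may suppose $g\ge1$. Then $\dim S\ge1$, since $P$ has a torsion value but is not torsion.

We are free to shrink $S$, to pass to a finite \'etale cover, to apply an isogeny, and to replace $P$ by a non-zero multiple. These operations change $N(s)$ by a bounded factor. So we may suppose $A=A_1\times A_2$ and $Q=(Q_1,0)$, where $Q_1$ generates $A_1$. The second component of $P$ lies in a vector group and vanishes at each torsion value. Hence it is zero, and we discard $A_2$.

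From now on $Q$ generates $A$. We also assume that $A[3]$ is constant and that all endomorphisms of the geometric generic fiber are defined over $S$. Then each abelian subvariety of this fiber comes from an abelian subscheme of $A$.

For an abelian subscheme $B\subset A$ of relative dimension $b$ we put $A'=A/B$ and write $P',Q',\zeta'$ for the images of $P,Q,\zeta$. We choose a polarization and a level $3$ structure on $A'$. The pair $(A',P')$ then defines a morphism
\[
\varphi_B:S\longrightarrow\cE(\mathfrak A),
\]
where $\mathfrak A$ is the universal abelian scheme over the corresponding fine moduli space. Locally, $\zeta'$ factors through $\varphi_B$. We call $B$ \emph{admissible} if the generic fiber of $S\to\varphi_B(S)$ has dimension at least $\max\{1,2b\}$. The cases $B=0$ and $B=A$ are allowed.

\subsection{Functional Transcendence}

We use the Ax--Schanuel Theorem for periods in the following form, see Bakker and Tsimerman \cite[Theorem 1.1]{BT} and Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite[Theorem A]{BCFN}. Let $Y$ be a smooth irreducible complex variety with an admissible, graded-polarizable, integral variation of mixed Hodge structures. Let $G$ be the identity component of its algebraic monodromy group. Let $Z\subset Y$ be a small connected complex submanifold that is Zariski dense in $Y$. Then the restrictions to $Z$ of the rational functions on $Y$ and of the periods generate a field of transcendence degree at least $\dim Z+\dim G$ over $\IC$.

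In the next two lemmas, $Z\subset S(\IC)$ is a connected, locally closed complex submanifold on which a branch of $\zeta$ is defined. We let $Y$ be its Zariski closure over $\IC$. We regard $K=\IC(Y)$ and the coordinates of $\zeta$ as meromorphic functions on $Z$.

\begin{lemma}
\label{lem:AS}
There is an abelian subvariety $B$ of $A_{\overline K}$, of dimension $b$, with the following properties.
\begin{enumerate}
\item[(i)] A non-zero multiple of the image of $Q$ in $A_{\overline K}/B$ is a $\IC$-rational point of an abelian subvariety defined over $\IC$.
\item[(ii)] We have $\dim Y+\trdeg_KK(\zeta)\ge\dim Z+2b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We replace $Y$ by a finite \'etale cover of a smooth open subset such that the algebraic monodromy group $G$ of $V$ is connected. We lift a piece of $Z$. The group $G$ surjects onto the algebraic monodromy group $G_0$ of $\cH$, which is semisimple. The kernel is a $\IQ$-subspace $T$ of $\operatorname{Hom}(\IQ,\cH_\IQ)=\cH_\IQ$. By Andr\'e \cite{A}, $G$ is normal in the generic Mumford--Tate group. So $T$ is a sub-variation of Hodge structures, and it is the homology of an abelian subscheme $B$ over $Y$. Thus $\dim G=\dim G_0+2b$.

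The action of $G$ on $V_\IQ/T$ factors through $G_0$, so there is an invariant vector above $1$. In other words, a non-zero multiple of $Q$ modulo $B$ has a single-valued logarithm on $Y$. This multiple is divisible by every integer in $(A/B)(Y)$. The Lang--N\'eron Theorem implies (i).

The Gauss--Manin connection has regular singularities, so $\trdeg_KK(\Omega)\le\dim G_0$. The Ax--Schanuel Theorem gives $\trdeg_\IC K(\Omega,\zeta)\ge\dim Z+\dim G_0+2b$. Part (ii) follows.
\end{proof}

We call $x\in S(\IC)$ \emph{generic} if it lies on no proper closed subvariety defined over $\IQbar$.

\begin{lemma}
\label{lem:generic}
Suppose $Z$ contains a generic point $x$, and let $W$ be the Zariski closure of $\zeta(Z)$. There is an abelian subscheme $B\subset A$, of relative dimension $b$, such that
\[
\dim_x\bigl(Y\cap\varphi_B^{-1}(\varphi_B(x))\bigr)\ge2b+\dim Z-\dim W.
\]
If $b=0$, then $\zeta(Z)\subset\zeta(x)+F_x$.
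\end{lemma}
\begin{proof}
Since $Y$ contains $x$, the abelian variety $A_{\overline K}$ arises from the geometric generic fiber of $A$ by an extension of algebraically closed fields. So the subvariety $B$ from Lemma \ref{lem:AS} comes from an abelian subscheme of $A$, and $Q'$ generates $A'_{\overline K}$. By Lemma \ref{lem:AS}(i), both $A'_{\overline K}$ and $Q'$ are defined over $\IC$.

Therefore $\varphi_B(Y)$ lies in a single fiber of $\cE(\mathfrak A)\to\mathfrak A$. This fiber is a coset of the vector subgroup, and on it the logarithm is an affine linear embedding. For $b=0$ we obtain the last assertion. In general we see that the coordinates of $\zeta'$ lie in $K$ and generate a field of transcendence degree $\dim\varphi_B(Y)$. Hence $\trdeg_KK(\zeta)\le\dim W-\dim\varphi_B(Y)$. Lemma \ref{lem:AS}(ii) yields
\[
\dim Y-\dim\varphi_B(Y)\ge2b+\dim Z-\dim W.
\]
The left side bounds the dimension of each component of each fiber of $\varphi_B|_Y$ from below.
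\end{proof}

Now let $U\subset S$ be a dense affine open subset on which $d\zeta$ is injective at every point, assuming there is one. Let $\Lambda$ be the set of $y\in U(\IC)$ for which there are $u\in\cH_y\ssm F_y$ and a holomorphic germ $t\mapsto y(t)$ with
\begin{equation}
\label{eq:line}
y(0)=y\quad\text{and}\quad\zeta(y(t))=\zeta(y)+tu.
\end{equation}

\begin{lemma}
\label{lem:constructible}
The set $\Lambda$ is constructible and defined over $\IQbar$.
\end{lemma}
\begin{proof}
As $U$ is affine, $d\zeta$ has an algebraic left inverse $\rho:\cH\to T_U$. Let $\xi$ be the vector field on the total space of $\cH$ whose value at $(y,u)$ is the horizontal lift of $\rho(u)$. Along a trajectory $(y(t),u(t))$ of $\xi$ the vector $u(t)$ is flat and $\dot y(t)=\rho(u(t))$.

So \eqref{eq:line} is solvable if and only if the trajectory through $(y,u)$ remains in the subbundle $d\zeta(T_U)$. This means that $\xi^k\ell$ vanishes at $(y,u)$ for all $k\ge0$ and all equations $\ell$ of the subbundle. These conditions define a Zariski closed set over $\IQbar$. We remove $F$ from it, project to $U$, and apply Chevalley's Theorem.
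\end{proof}

\begin{lemma}
\label{lem:real}
Let $Z\subset U(\IC)$ be a connected, locally closed complex submanifold of dimension $1$ carrying a branch of $\zeta$. Suppose that $\zeta(Z)$ lies in an algebraic curve and that $\zeta$ is real at uncountably many points of $Z$. Then $\Lambda\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $Y$ and $B$ be as in Lemma \ref{lem:AS}. Part (ii) of that lemma gives $\dim Y\ge2b$. We work on a finite \'etale cover of a smooth open subset of $Y\cap U$ over which the objects in part (i) are defined. We lift a piece of $Z$ that contains uncountably many of the given points.

A non-zero multiple $kQ'$ is a constant section $q$ of a constant abelian subscheme $A_0\times Y$ of $A/B$. Let $p$ be the lift of $q$ to the maximal compact subgroup of $\cE(A_0)$. It induces an algebraic section of $\cE(A/B)$ whose logarithm is real and locally constant. The algebraic section $kP'-p$ takes values in the vector subgroup. At a point where $\zeta$ is real, its value also lies in the maximal compact subgroup and so it vanishes. Such points are Zariski dense in $Y$. Hence $kP'=p$, and $\zeta'$ is locally constant on $Y$.

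Near any $y\in Y$, the map $\zeta$ thus immerses $Y$ into $\zeta(y)+H_1(B_y,\IC)$. This affine space has dimension $2b\le\dim Y$. So $2b=\dim Y\ge1$ and the image is open in it. Therefore \eqref{eq:line} is solvable for each $u\in H_1(B_y,\IR)$. A non-zero real vector is not in $F_y$.
\end{proof}

\subsection{The Galois Orbit of a Torsion Value}

We need two further results. By R\'emond \cite[Proposition 2.9]{R}, there are $c_1,\kappa>0$ depending only on $g$ with the following property. If an abelian variety of dimension $g$ and stable Faltings height $h_F$ is defined over a number field of degree $d$, then each torsion point over this field has order at most $c_1(d\max\{1,h_F\})^\kappa$.

The Theorem of Pila and Wilkie \cite{PW} implies the following. Let $X\subset\IR^{2g}$ be definable in an o-minimal structure and contain no connected semi-algebraic set of positive dimension. Then for each $\epsilon>0$ it has $O_\epsilon(T^\epsilon)$ rational points with numerators and denominators bounded by $T$. We use the o-minimal structure $\IR_{\rm an,exp}$ of van den Dries and Miller \cite{DM}.

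\begin{lemma}
\label{lem:dense}
If $d\zeta$ is generically injective, then $\Lambda$ is Zariski dense in $S$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:constructible} we may shrink $U$ so that $\Lambda=\emptyset$. We embed $U$ as a closed subvariety of an affine space and use this embedding to define $h$ and a norm $|s|$. Let $k$ be a number field over which all data are defined. The positive constants below do not depend on $s$.

The connection on $V$ has regular singularities and quasi-unipotent local monodromy. We take a normal crossings compactification of $U$ and cover $U(\IC)$ by finitely many products $\Delta$ of discs and sectors, each relatively compact in a chart. On $\Delta$, a branch of $\zeta$ is a polynomial in rational powers and logarithms of the boundary coordinates, with coefficients that are holomorphic on the chart \cite{D1}. So $\zeta|_\Delta$ is definable and satisfies $|\zeta(s)|\le c_2(1+|s|)^{c_2}$. Its fibers are discrete and definable, so their cardinalities are bounded.

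Since $Q$ is not torsion, the torsion values of bounded order are not Zariski dense. So there are torsion values $s\in U(\IQbar)$ that satisfy \eqref{eq:H} and have arbitrarily large order $N=N(s)$. The Faltings height of $A_s$ is at most $c_3(1+h(s))$. R\'emond's bound gives $[k(s):k]\ge N^{\delta}$ for a fixed $\delta>0$ and all large $N$.

The mean of $\log\max\{1,|s^\sigma|\}$ over the conjugates of $s$ over $k$ is at most $[k:\IQ]h(s)$. By \eqref{eq:H}, at least half of the conjugates satisfy $|s^\sigma|\le N^{c_4}$. A fixed positive proportion of them lies in one $\Delta$. Each conjugate is a torsion value of order $N$. So $\zeta(\Delta)\cap\IR^{2g}$ contains at least $c_5N^\delta$ rational points with numerators and denominators bounded by $N^{c_6}$.

If $N$ is large, the Pila--Wilkie Theorem shows that $\zeta(\Delta)\cap\IR^{2g}$ contains an arc of an algebraic curve $W$. The analytic set $\zeta|_\Delta^{-1}(W(\IC))$ has dimension at most $1$, because $\zeta$ is an immersion. It has countably many singular points and components, and it contains uncountably many points where $\zeta$ is real. Some component of its smooth locus satisfies the hypothesis of Lemma \ref{lem:real}. This contradicts $\Lambda=\emptyset$.
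\end{proof}

\subsection{Proof of Proposition \ref{prop:torsion}}

We fix a generic point $x$. First we show that an admissible subscheme exists.

If $d\zeta$ is not injective at $x$, let $Z$ be the level set of $\zeta$ near $x$. It is a manifold of positive dimension, as the rank of $d\zeta$ is constant near $x$. Lemma \ref{lem:generic} with $\dim W=0$ provides an admissible $B$.

If $d\zeta$ is injective at $x$, then $x\in\Lambda$ by Lemmas \ref{lem:constructible} and \ref{lem:dense}. We apply Lemma \ref{lem:generic} to the curve $Z$ from \eqref{eq:line}. Here $\dim Z=\dim W=1$, and $b\ge1$ because $u\notin F_x$. Again $B$ is admissible.

Now let $B$ be admissible with $b$ minimal. Let $\Phi$ be the component through $x$ of the fiber of $\varphi_B$. It is smooth at $x$. Since $\zeta'$ is locally constant on $\Phi$, the rank $\rho$ of $\zeta|_\Phi$ at $x$ is at most $2b$. We claim that
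\begin{equation}
\label{eq:rank}
\rho=2b.
\end{equation}
Otherwise the level set $Z$ of $\zeta|_\Phi$ near $x$ has dimension $\dim\Phi-\rho\ge1$. Its Zariski closure lies in $\Phi$. Lemma \ref{lem:generic} gives an admissible subscheme of relative dimension $b_1$ with $\dim\Phi\ge2b_1+\dim Z$. Then $2b_1\le\rho<2b$, which contradicts minimality.

We choose a homomorphism $A\to B$ such that $A\to B\times A'$ is an isogeny. Let $P_B$ be the image of $P$ in $\cE(B)$ and $\zeta_B$ its logarithm. Let $S'$ be the Zariski closure of $\varphi_B(S)$. We shrink $S$ such that \eqref{eq:H} holds on $S$, such that $\varphi_B$ is a submersion to the smooth locus of $S'$, and such that $\zeta_B$ is a submersion on each fiber of $\varphi_B$. The last requirement can be met by \eqref{eq:rank}.

Let $s\in S(\IQbar)$ be a torsion value. If $b\ge1$, let $S_1$ be the smooth locus of the irreducible component through $s$ of the locus $N(s)P_B=0$. Near $s$ it is a level set of $\zeta_B$. If $b=0$, the fibers of $\varphi_B$ have positive dimension. In this case we let $S_1$ be a smooth, irreducible, locally closed hypersurface through $s$ that is transversal to the fiber at $s$. In both cases $\dim S_1<\dim S$, and $\varphi_B:S_1\to S'$ is a submersion at $s$ and hence dominant.

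We check that the restriction of $(A',P')$ to $S_1$ satisfies the hypotheses of Proposition \ref{prop:torsion}. This pair is the pull-back of the tautological pair over $S'$. The torsion values of the latter are Zariski dense, as they include the images of the torsion values of $P$. Hence the torsion values of $P'$ are Zariski dense in $S_1$. The section $P_B$ is killed by $N(s)$ on $S_1$. So a torsion value of $P'|_{S_1}$ of order $N'$ is a torsion value of $P$ of order $O(N')$. Thus \eqref{eq:H} holds for $P'|_{S_1}$.

Moreover, $Q'$ generates $A'$ over $S$, therefore over $S'$, and therefore over $S_1$. By induction, $\zeta'|_{S_1}$ has generic rank at least $2(g-b)$. The same bound then holds on $S$. Since $\zeta_B$ has rank $2b$ along the fibers of $\varphi_B$, on which $\zeta'$ is locally constant, $\zeta$ has generic rank at least $2g$. This proves \eqref{eq:claim} and the proposition. \qed

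\section{The Divisor of Poles}
\label{sec:poles}

We return to the setting of Section \ref{sec:main}. Let $\Sb$ be a good model, $S^\circ\subset\Sb$ the open subset above which the curves are smooth, and $J\to S^\circ$ their Jacobian. For a $\IQ$-divisor $R$ we let $h_R$ denote an associated Weil height. We call $R$ \emph{negligible} if there is a dense open subset of $S^\circ$ such that $h_R$ is bounded from above on its algebraic points $s$ with $Q(s)$ torsion.

\begin{proposition}
\label{prop:height}
Suppose $n<2g$. If on some good model there is a negligible $R$ such that $\Pi+R$ is big, then the logarithmic points are not Zariski dense.
\end{proposition}

\subsection{The Size of a Logarithmic Differential}

We abbreviate $\mathcal V=\pi_*\omega_{\overline\cC/\Sb}(x_1+\dots+x_m)$. This is a vector bundle whose formation commutes with base change.

A logarithmic differential has purely imaginary periods. Degenerations of such differentials were studied in detail by Grushevsky, Krichever, and Norton \cite{GKN}. The bound that we need follows from a comparison of areas.

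\begin{lemma}
\label{lem:arch}
For any continuous norm on $\mathcal V$ over $\Sb(\IC)$, the values $\|\eta_s\|$ at logarithmic points $s\in S^\circ(\IC)$ are bounded.
\end{lemma}
\begin{proof}
By compactness it suffices to work near a given $s_0\in\Sb(\IC)$. In each irreducible component of the fiber above $s_0$ we choose a small closed disc that avoids the nodes and the marked points. These discs extend to the nearby fibers. We denote them by $\Delta_j$, each with a holomorphic coordinate $t$ such that $|t|\le1$. The expressions
\[
\Bigl(\sum_j\int_{\Delta_j}\frac i2\,w\wedge\overline w\Bigr)^{1/2}\quad\text{and}\quad\sum_j\sup_{\Delta_j}|w/dt|
\]
are continuous seminorms on $\mathcal V$, and they are norms above $s_0$. So both are comparable to $\|w\|$ near $s_0$.

Say $N\eta_s=df/f$. The degree of $f$ is $Nr$, where $r$ is the sum of the positive $r_i$. The differential of $N^{-1}\log|f|$ is the real part of $\eta_s$. So on $\Delta_j$ this function takes values in an interval of length $\ell_j=2\sup_{\Delta_j}|\eta_s/dt|$. Thus $f(\Delta_j)$ lies in an annulus that has area $2\pi N\ell_j$ for the form $\frac i2|z|^{-2}dz\wedge d\overline z$. Each point has at most $Nr$ pre-images under $f$, and hence
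\[
\int_{\Delta_j}\frac i2\,\eta_s\wedge\overline{\eta_s}\le\frac1{N^2}\cdot Nr\cdot2\pi N\ell_j=2\pi r\ell_j.
\]
Summing over $j$ gives $\|\eta_s\|^2\le c\|\eta_s\|$ with $c$ independent of $s$ and $N$.
\end{proof}

\begin{lemma}
\label{lem:polar}
There is a constant $c$ such that $h_\Pi(s)\le\log N(s)+c$ for all logarithmic $s\in S^\circ(\IQbar)$.
\end{lemma}
\begin{proof}
The stack of stable pointed curves over $\IZ$ admits a finite surjection from a projective scheme \cite[2.24]{dJ}. So there are a number field $k$ and an integral projective $\cO_k$-scheme $\mathcal S$ carrying a stable pointed curve, such that $\mathcal S_{\IQbar}$ surjects onto $\Sb$ compatibly with the curves. By functoriality of heights we may work on $\mathcal S$. There $\mathcal V$ has an integral structure, and we choose continuous norms at the infinite places.

The line bundle $\cO(\Pi)$ is dual to the line spanned by $\eta$. So if $K$ is a sufficiently large number field, then
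\begin{equation}
\label{eq:heightsum}
h_\Pi(s)=\frac1{[K:\IQ]}\sum_v[K_v:\IQ_v]\log\|\eta_s\|_v+O(1),
\end{equation}
where $v$ runs over the places of $K$. Lemma \ref{lem:arch}, applied to the finitely many conjugate families, bounds the contribution of the infinite places from above.

Let $v$ be a finite place with uniformizer $\varpi$. We may suppose that $f$ in \eqref{eq:log}, with $N=N(s)$, is defined over $K$. The point $s$ gives a stable pointed curve over the valuation ring of $v$. This is a normal scheme with reduced special fiber. At a generic point of the special fiber we may write $f=\varpi^eu$ with $u$ a unit. There the relative differential $df/f=du/u$ is regular. So $df/f$ is a section of the line bundle $\omega(x_1+\dots+x_m)$ in codimension one, and hence everywhere. This means $\|N\eta_s\|_v\le1$. By the product formula, the finite places contribute at most $\log N$ to \eqref{eq:heightsum}.
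\end{proof}

\subsection{Proof of Proposition \ref{prop:height}}

The universal vector extension of a Jacobian is the group of differentials with simple poles and integer residues, taken modulo those of the form $df/f$, see \cite{Col}. We apply this to the generic fiber. Then $\eta$ defines a section $P$ of $\cE(J)$, over a dense open subset of $S^\circ$, that lifts $Q$. Its torsion values are the logarithmic points, and the two meanings of $N(s)$ agree.

Let $H$ be ample on $\Sb$. As $\Pi+R$ is big, $\Pi+R-\delta H$ is $\IQ$-linearly equivalent to an effective divisor for some rational $\delta>0$. So $\delta h_H\le h_\Pi+h_R+O(1)$ on a dense open subset. At a logarithmic point, $Q$ is torsion. Lemma \ref{lem:polar} and the hypothesis on $R$ now imply \eqref{eq:H}. If the logarithmic points were Zariski dense, Proposition \ref{prop:torsion} would give $n\ge2g$. \qed

\subsection{Negligible Divisors}

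The following construction is taken from the proof of the height inequality in \cite{DGH}. It does not involve $\eta$. We write $D_1\le D_2$ if $D_2-D_1$ is $\IQ$-linearly equivalent to an effective divisor. A divisor and its pull-backs are denoted by the same letter.

\begin{lemma}
\label{lem:M}
Let $H$ be very ample on $\Sb$. Let $Z\subset\Sb$ be an irreducible closed subvariety that meets $S^\circ$ and on which $Q$ has Betti rank $2g$. There are $c_7,c_8>0$ with the following property. For each rational $\epsilon>0$ there are a smooth projective $S_\epsilon\to\Sb$, an isomorphism above $S^\circ$, and a nef $\IQ$-divisor $M$ on $S_\epsilon$ such that
\begin{enumerate}
\item[(i)] the divisor $M-\epsilon H$ is negligible,
\item[(ii)] we have $M\le c_7H$,
\item[(iii)] the strict transform $Z'$ of $Z$ satisfies $M^g\cdot H^{\dim Z-g}\cdot Z'\ge c_8$.
\end{enumerate}
\end{lemma}
\begin{proof}
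We embed $J$ in $\IP^l\times S^\circ$ such that $\cO(1)$ is symmetric on the fibers. For $i\ge0$ we resolve the map $s\mapsto2^iQ(s)\in\IP^l$ outside $S^\circ$ and let $E_i$ be the pull-back of a hyperplane. We put $M=4^{-i}(E_i+H)$, with $i$ large in terms of $\epsilon$. The constants called $c$ below do not depend on $i$.

By the Silverman--Tate Theorem \cite[Theorem A.1]{DGH}, the Weil and N\'eron--Tate heights on $J_s$ differ by at most $c\max\{1,h_H(s)\}$. If $Q(s)$ is torsion, then $h_M(s)\le4^{-i}(c+1)h_H(s)+O(1)$. This gives (i).

On the closure of the graph of duplication, $[2]^*\cO(1)\otimes\cO(-4)$ is trivial on the generic fiber. So it is represented by a vertical divisor, which is bounded from above by the pull-back of a member of $|cH|$. Pulling back by $2^iQ$ gives $E_{i+1}\le4E_i+cH$ on a common model. Hence $E_i\le4^i(E_0+cH)$, and (ii) follows.

Let $\beta$ be the Betti form on $J(\IC)$, see \cite[Section 2]{DGH}. It is semipositive and satisfies $[2]^*\beta=4\beta$. By hypothesis, $Q^*\beta|_Z$ has rank $g$ at some smooth point of $Z\cap S^\circ$. Let $\Delta$ be a relatively compact neighborhood of this point in $S^\circ(\IC)$. Let $\alpha$ be the sum of the Fubini--Study forms of $\cO(1)$ and $H$. It is positive on $J(\IC)$, so $\alpha\ge c^{-1}\beta$ above $\Delta$. The class of $M$ is represented by the semipositive form $4^{-i}(2^iQ)^*\alpha$, which is at least $c^{-1}Q^*\beta$ on $\Delta$. Integrating over $Z\cap\Delta$ gives (iii).
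\end{proof}

\section{Proof of the Main Result}
\label{sec:proof}

Gao and Habegger \cite[Theorem 1.3]{GH} proved that a generating section of an abelian scheme of relative dimension $g$ has Zariski dense torsion values if and only if its Betti rank is $2g$. We apply this to a multiple of $Q$ and the abelian subscheme that it generates. So in proving Theorems \ref{thm:main} and \ref{thm:general} we may assume that $Q$ has Betti rank $2g$ on $S$. In particular, $n\ge g$.

We will use Siu's criterion \cite[Theorem 2.2.15]{L}: if $L$ and $L'$ are nef $\IQ$-divisors on a projective variety of dimension $n$ with $L^n>nL^{n-1}\cdot L'$, then $L-L'$ is big. We also recall that an intersection number of nef divisors does not decrease when one of them is replaced by a larger nef divisor.

\subsection{Proof of Theorem \ref{thm:main}}

Case (i) is Proposition \ref{prop:height} with $R=0$.

We turn to case (ii). A good model is obtained by normalizing a compactification of $S$ in a finite field extension and then resolving singularities and indeterminacies. The last step can be done without changing points of codimension one. So $\Pi$ has a component $D$ that meets $S^\circ$ and on which $Q$ has Betti rank $2g$. We choose a very ample $H$ such that $D+H$ is nef.

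Let $k$ be a large integer. We apply Lemma \ref{lem:M} with $Z=D$ and $\epsilon=k^{-2}$, and we put $L=kM+D+H$ on $S_\epsilon$. Recall that $n=g+1$. The pull-back of $D$ is the sum of its strict transform and an effective divisor. Hence
\[
L^n\ge nk^gM^g\cdot(D+H)\ge nk^g(c_8+M^g\cdot H).
\]
By Lemma \ref{lem:M}(ii), the intersection numbers formed with $M$, $H$, and $D+H$ are bounded independently of $k$. So
\[
n(1+k\epsilon)L^{n-1}\cdot H=nk^gM^g\cdot H+O(k^{g-1}).
\]
For large $k$, Siu's criterion shows that $L-(1+k\epsilon)H=D+k(M-\epsilon H)$ is big. Since $D\le\Pi$, Proposition \ref{prop:height} applies with $R=k(M-\epsilon H)$.

In case (iii) we may suppose, after a generically finite base change, that the pointed curve is the pull-back of a stable one under a dominant map $S\to\Sb_0$. Here $\Sb_0$ is smooth and projective of dimension at most $g$. The assumption on the Betti rank forces $\dim\Sb_0=g$. The differential $\eta$ defines a rational map from $S$ to the bundle of lines in $\cW$ over $\Sb_0$. Whether $s$ is logarithmic depends only on its image. So we may replace $S$ by a resolution $\Sb$ of the closure of the image. This does not increase $n$ and does not change $g$.

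Now $\Sb$ is a good model, and $\cO(\Pi)$ is the pull-back of the relatively ample bundle $\cO(1)$. So $\Pi+H$ is big for a suitable very ample $H$ on $\Sb_0$. We apply Lemma \ref{lem:M} with $Z=\Sb_0$ and with $\epsilon$ so small that $g\epsilon c_7^{g-1}H^g<c_8$. By Siu's criterion $M-\epsilon H$ is big. Hence $H\le k(M-\epsilon H)$ for some $k\ge1$. On a good model that maps to $S_\epsilon$, the divisor $\Pi+k(M-\epsilon H)$ is big. Proposition \ref{prop:height} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Let $c_7,c_8$ be the constants of Lemma \ref{lem:M} for $Z=\Sb$, and put $c_9=n(c_7+2)^{n-1}H^n$. We fix a rational $\epsilon$ with $0<\epsilon<c_8/(2c_9)$, together with $S_\epsilon$ and $M$. Let $k>2c_9/c_8$ be an integer.

The sections in $H^0(\Sb,\cW(kH))$ generate the pull-back of $\cW(kH)$ to $S_\epsilon$. By Bertini's Theorem there is a dense open set of sections $w$ with $\res(w)\ne0$ whose zero scheme $I\subset S_\epsilon$ is empty or smooth of codimension $\gamma+1$. As $g\le\gamma$ and $n<2g$, we have $\dim I<g$.

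We blow up $I$ and let $X$ be the exceptional divisor. The result is a good model for $\eta=w/\res(w)$, and $\Pi$ is linearly equivalent to $kH-X$. The line bundle $\cO(\Pi)$ is a quotient of $\cW^\vee$, so $\Pi+H$ is nef. We consider the nef divisor $L=kM+\Pi+H$. The class $M^g\cdot X$ vanishes because $\dim I<g$. Therefore
\[
L^n\ge k^gM^g\cdot(\Pi+H)^{n-g}=k^g(k+1)^{n-g}M^g\cdot H^{n-g}\ge c_8k^n.
\]
On the other hand $L\le(c_7+2)kH$, and so
\[
n(1+k\epsilon)L^{n-1}\cdot H\le c_9(1+k\epsilon)k^{n-1}<c_8k^n.
\]
By Siu's criterion, $L-(1+k\epsilon)H=\Pi+k(M-\epsilon H)$ is big. The theorem follows from Proposition \ref{prop:height}. \qed

\subsection{Proof of Theorem \ref{thm:example}}

Let $S$ be the set of $(a,b,c)$ for which the sextic is squarefree. We consider the curves $y^2=x^6+ax^3+bx^2+cx+1$ of genus $2$, marked at the two points at infinity. The differential $\eta=(x^2+1/a)\,dx/y$ has residues $\pm1$ at these points. It has a pole along the prime divisor $D\subset S$ given by $a=0$. We will show that $Q$ has Betti rank $4$ on $D$. Then $g=2$ and $n=3=g+1$, so Theorem \ref{thm:main}(ii) applies.

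We first look at the curve $a=b=0$ in $D$. The map $x\mapsto-(x^6+1)/x$ has six finite critical points. They are simple and have distinct critical values. So the Galois group of $x^6+cx+1$ over $\IQbar(c)$ is transitive and generated by transpositions, and hence it is the full symmetric group. By Zarhin \cite{Z}, the Jacobian is geometrically simple. A scaling of $x$ transforms the polynomial into a multiple of $x^6+x+t$ with $t$ transcendental. For this polynomial $Q$ is not torsion, see Masser and Zannier \cite{MZ2}.

Both properties pass from a specialization to the generic fiber above $D$. So $Q$ generates a geometrically simple abelian scheme over $D$. By Gao \cite[Theorem 1.4(i)]{G}, the Betti rank of such a section is $2\min\{2,e\}$, where $e$ is the dimension of the image of $D$ in the universal abelian surface.

By Torelli's Theorem, the polarized Jacobian together with $Q\ne0$ determines the curve and its points at infinity up to finitely many choices. These determine the coordinate $x$ up to an affine transformation. Only finitely many such transformations lead to a monic sextic with constant term $1$ and no term in $x^5$. Thus $e=2$, and the Betti rank is $4$. \qed

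\end{document}
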